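\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{assumptions}[equation]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\MM}{\mathbf M}
\newcommand{\ii}{\mathrm i}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fp}{f.p.}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Metr}{Metr}
\DeclareMathOperator{\Ric}{Ric}

\title{Higher order rigidity of conformal functionals on spheres}
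\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Taylor expansion at the round sphere $S^n$, $n\geq3$, of functionals of the metric which are invariant under diffeomorphisms and conformal changes. M\o ller and \O rsted showed that the Hessian is universal. We prove that the Taylor polynomial of degree three is universal as well. Apart from its constant term it depends on exactly four parameters if $n=3$, two if $n=4$, and three if $n\geq5$. In every higher degree infinitely many parameters appear. Nevertheless one construction accounts for all degrees: to any order, and on any finite-dimensional space of polynomial perturbations of the round metric, every conformal functional agrees up to a constant with a convergent curvature integral over the Poincar\'e--Einstein filling.
\end{abstract}

\maketitle

\section{Introduction}
Many global quantities attached to a Riemannian metric depend only on its conformal class. Examples are the total $Q$-curvature in even dimensions, and the renormalized volume and the determinants of conformally covariant operators in odd dimensions. At the round sphere the conformal group acts on the Taylor coefficients of such a functional. M\o ller and \O rsted \cite{MO} used this action to show that the Hessian is a multiple of one fixed operator, or a combination of two when $n=3$; see also the survey \cite{Or}. The subject of this paper is the rest of the Taylor series.

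Our first main result, Theorem \ref{three}, extends the rigidity to third order. The $3$-jet of a conformal functional at the round metric $g_0$ is determined by its restriction to the finite-dimensional family
\[
g_0+w_{iajb}\,x^ax^b\,dx^idx^j\big|_{S^n},\qquad w\ \text{an algebraic Weyl tensor on }\R^{n+1},
\]
and every $\SO(n+1)$-invariant polynomial of degree at most three in $w$ occurs. Theorem \ref{four} shows that three is the last order in which finitely many constants suffice.

Our second main result, Theorem \ref{all}, treats all orders. A metric near $g_0$ is the conformal infinity of an Einstein metric $g_+$ on the ball, and each integrable scalar curvature invariant $I$ gives a conformal functional $\int I(g_+)\,dv_{g_+}$. We prove that these integrals reproduce every conformal functional, to any order, on any finite-dimensional space of polynomial perturbations. The proof also shows that the only linear relations among the Taylor coefficients in such directions are those obtained by differentiating the invariance.

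As applications we give explicit models for the $3$-jet in each dimension (Theorem \ref{explicit}). In even dimensions $n\geq6$ every conformal functional agrees to third order with the integral of a local invariant. On $S^3$ the $3$-jet can be read off from the Berger spheres.

The closest earlier work beyond the Hessian is in conformal field theory. Osborn and Petkou \cite{OP} found that the three-point function of the stress tensor at distinct points has three parity-even structures, or two if $n=3$; see \cite{BMS} for momentum space. A formula for the cubic term of the free energy of a Berger three-sphere was conjectured in \cite{BCHM}, and derived by Parmentier and Bobev \cite{PB} from this count and holographic matching. Our problem includes the terms supported on the diagonals, and asks which forms come from nonlinear invariant functionals. The answer agrees with the count of \cite{OP} for parity-even functionals in odd dimensions. It is smaller for $n=4$, and for even $n\geq6$ it is invisible at distinct points. In representation theory, invariant trilinear forms for the conformal group are known to form finite-dimensional spaces \cite{KO}, and they have been studied in detail for scalar densities, beginning with \cite{CO}.

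The expectation that bulk interactions exhaust the solutions of conformal constraints comes from the AdS/CFT correspondence, see \cite{HPPS}. Our proof uses two further ideas from physics. One is the dictionary between curvature polynomials modulo divergences and polynomial scattering amplitudes, with Lovelock terms as exceptions (see \cite{Ch}); we prove the version needed by local cohomology. The other is that the amplitude reappears as the singularity of a bulk integral at zero total energy \cite{MP,Ra}. To obtain convergent integrals we use ambient metrics \cite{FG}, in a way related to \cite{CKLTY}.

\section{Conformal functionals and their Taylor coefficients}
Throughout, $n\geq3$, $N=n+1$, and $g_0$ is the metric of the unit sphere $S^n\subset\R^N$. We write $G=\SO_0(N,1)$, $K=\SO(N)$, and $\g=\mathfrak k+\mathfrak s$ with $\mathfrak s\simeq\R^N$.

\begin{assumptions}
A conformal functional is a map $F:\Metr(S^n)\to\R$ such that
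\begin{itemize}
\item[(1)] $F(e^{2\omega}\varphi^*g)=F(g)$ for all $\omega\in C^\infty(S^n)$ and $\varphi\in\mathrm{Diff}_0(S^n)$,
\item[(2)] $F$ is smooth near $g_0$ in the Fr\'echet topology.
\end{itemize}
\end{assumptions}
For statements about $m$-jets, class $C^m$ is enough.

Let $\E$ be the space of \emph{polynomial} symmetric two-tensors on $S^n$, that is, restrictions of tensors on $\R^N$ with polynomial coefficients. These are the $K$-finite tensors, and they are dense. The functional $F$ defines a linear form on the symmetric algebra $S\E$ by
\[
F[k_1\cdots k_l]=D^lF_{g_0}(k_1,\dots,k_l),
\]
and its $m$-jet is determined by the restriction to $S^{\leq m}\E$.

For a pair $\xi=(X,\omega)$ of a polynomial vector field and a polynomial function, put $\xi k=L_Xk-2\omega k$, and extend $\xi$ to a derivation of $S\E$. The pairs with $\xi g_0=0$ form $\g$. Differentiating the identity $DF_g(\xi g)=0$ gives
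\begin{equation}\label{ward}
F[(\xi g_0)\,s+\xi s]=0,\qquad s\in S\E.
\end{equation}
Let $\mathcal N_m\subset S^{\leq m}\E$ be the span of the elements $(\xi g_0)s+\xi s$, where either $s\in S^{\leq m-1}\E$, or $\xi\in\g$ and $s\in S^{\leq m}\E$. Every conformal functional vanishes on $\mathcal N_m$.

Consider the $(\g,K)$-module $V=\E/\{\xi g_0\}$, and let $\pi$ be the action of $G$ on its smooth completion. We use the following facts from \cite[Sections 4 and 5]{MO}. One has
\[
V=\bigoplus_{d\geq2}V_d,
\]
where $V_d$ has highest weight $(d,2,0,\dots,0)$; for $n=3$ it is the sum of the $K$-types $(d,\pm2)$. The module $V$ is irreducible for $n\geq4$, and for $n=3$ it is the sum of two irreducible modules, one for each sign. It has an invariant inner product $\langle\cdot,\cdot\rangle$, continuous on smooth tensors, which we take to be $\OO(N)$-invariant. The space $V_2$ consists of the algebraic Weyl tensors $w$ on $\R^N$, represented by the trace- and divergence-free tensors
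\[
k_w=w_{iajb}\,x^ax^b\,dx^idx^j\big|_{S^n}.
\]

When $m$ is fixed we write $U=S^mV$. The \emph{degree} of an element of $U$ is the largest sum $d_1+\dots+d_m$ occurring in it, so it is at least $2m$. Averaging over $K$ shows that $U=U^K+\g U$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(1)] If the image in $U$ of $s\in S^m\E$ lies in $\g U$, then $s\in\mathcal N_m+S^{\leq m-1}\E$. In particular, if the $(m-1)$-jet of $F$ vanishes, then $D^mF_{g_0}$ descends to $U/\g U$.
\item[(2)] $V=\g V$, and $S^2V=(S^2V_2)^K+\g\,S^2V$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (1) follows by taking the terms of order $m$ in the generators of $\mathcal N_m$. The module $V$ has no trivial quotient, so $V=\g V$. An invariant symmetric form on $V$ is given by an endomorphism of the module. This is determined by its restriction to $V_2$, which generates $V$.
\end{proof}

\section{Conformal geometry of the Poincar\'e--Einstein filling}
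Write the hyperbolic metric on the ball $B=G/K$ as $g_H=r^{-2}(dr^2+(1-r^2/4)^2g_0)$. Estimates $O(r^\delta)$ refer to the $g_H$-norms of a tensor and of as many derivatives as are needed. Let $g_{(2j)}[g]$, for $2j<n$, be the locally determined coefficients of the Fefferman--Graham expansion \cite{FG}. With a cut-off $\chi$ equal to $1$ near $r=0$, put
\[
\hat g=g_H+r^{-2}\chi(r)\sum_{2j<n}r^{2j}\big(g_{(2j)}[g]-g_{(2j)}[g_0]\big).
\]
Then $\Ric(\hat g)+n\hat g=O(r^n)$. We need the following known results. Parts (1) and (2) are the implicit function theorem of Graham and Lee \cite{GL} and its linear theory, with the full range of weights $0<\delta<n$ from \cite{Bi,Le}. Part (3) is \cite[Theorem 1.3]{CGJQ}.

\begin{theorem}\label{filling}
\begin{itemize}
\item[(1)] For each $l$ there is a smooth map $g\mapsto\eta(g)\in r^{n-1/2}C^{l,\alpha}$, defined near $g_0$, such that $\eta(g_0)=0$ and $g_+=\hat g+\eta(g)$ satisfies $\Ric(g_+)=-ng_+$.
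\item[(2)] A solution of the linearized Einstein equation at $g_H$ which is $O(r^\delta)$ for some $\delta>0$ is a Lie derivative of $g_H$.
\item[(3)] For $g$ near $g_0$, the metric $g_+$ is the only conformally compact Einstein filling of $[g]$, up to isometry.
\end{itemize}
\end{theorem}

For a metric $\gamma$ on $B$ put $W_{abcd}=R_{abcd}+\gamma_{ac}\gamma_{bd}-\gamma_{ad}\gamma_{bc}$. For $\gamma=g_+$ this is the Weyl tensor. A \emph{natural scalar of order $m$}, where $m\geq2$, is a finite linear combination of complete contractions
\[
\operatorname{contr}(\nabla^{j_1}W\otimes\dots\otimes\nabla^{j_l}W),\qquad l\geq m,
\]
possibly using the volume form. Its \emph{leading part} consists of the terms with $l=m$. Since $\nabla^jW(\hat g)=O(r^2)$ and there are at least two factors,
\begin{equation}\label{error}
I(g_+)=I(\hat g)+O(r^{n+3/2})
\end{equation}
for every natural scalar $I$, with smooth dependence on $g$. The function $I(\hat g)$ is smooth up to the boundary. We call $I$ \emph{admissible} if $I(\hat g)=O(r^{n+1})$ for all $g$ near $g_0$. In that case
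\[
F_I(g)=\int_BI(g_+)\,dv_{g_+}
\]
converges and is smooth near $g_0$. By Theorem \ref{filling}(3) it extends invariantly to the orbit of a neighborhood of $g_0$. Setting it equal to zero elsewhere, we obtain a conformal functional.

Let $W[h]$ be the derivative of $W(g_+)$ at $g_0$ in the direction $h$. By Theorem \ref{filling}(2), it can be computed from any linearized solution with boundary value $h$. Hence it vanishes for $h=\xi g_0$ and is $G$-equivariant. In frames parallel along the radial geodesics,
\begin{equation}\label{local}
\nabla^jW[h]=r^2A_j(h)+O(r^{n-1/2}),
\end{equation}
where $A_j(h)$ is smooth up to the boundary, and its Taylor coefficients in $r$ are differential operators applied to $h$.

We also use the half-space model $g_H=z^{-2}(dx^2+dz^2)$. Schwartz tensors on $\R^n$ are then smooth boundary data. Let $q\in\R^n\setminus0$ and $\mu=|q|$, and let $e$ be a trace-free symmetric tensor on $\R^n$ with $e(q,\cdot)=0$. The corresponding linearized solution is
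\begin{equation}\label{mode}
H=z^{-2}\psi(\mu z)\,e^{\ii q\cdot x}\,e,\qquad \psi''=\frac{n-1}{t}\psi'+\psi,\quad\psi(0)=1,
\end{equation}
where $\psi$ is a multiple of $t^{n/2}\mathsf K_{n/2}(t)$, with $\mathsf K$ the Macdonald function. Superpositions of these modes compute $W[h]$ when $h$ is trace- and divergence-free and its Fourier transform lies in $C_c^\infty(\R^n\setminus0)$. The expansion of $\psi$ at $0$ begins with $\sum_{2j<n}a_{2j}t^{2j}$, where every $a_{2j}\neq0$. The next term is $c_nt^n$ for odd $n$ and $c_nt^n\log t$ for even $n$, with $c_n\neq0$. At infinity $\psi(t)\sim c\,t^{(n-1)/2}e^{-t}$, locally uniformly in $|\arg t|<\pi$, and this may be differentiated.

The map $h\mapsto W[h](0)$ is $\OO(N)$-equivariant and nonzero, so it is a nonzero multiple of the projection onto $V_2$. Equivariance under $G$ now gives
\begin{equation}\label{dictionary}
\langle\pi(\gamma^{-1})h,\ \xi_1\cdots\xi_jw\rangle=c\,\big\langle\nabla^j_{\xi_1,\dots,\xi_j}W[h](\gamma K),\ w\big\rangle
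\end{equation}
for $\xi_i\in\mathfrak s$ and $w\in V_2$, in the frame defined by $\gamma\in G$. Since $V_2$ generates $V$, the linear functions of the jets of $W[h]$ at a point are exactly the pairings with elements of $V$. By Weyl's invariant theory, the leading parts of the natural scalars of order $m$, evaluated on linearized solutions, are therefore exactly the expressions
\begin{equation}\label{Iu}
I_u(v)(\gamma K)=\langle\pi(\gamma^{-1})v,u\rangle,\qquad u\in U^K,\quad v=h_1\cdots h_m.
\end{equation}
We identify a leading part with the corresponding $u$. If $I$ is admissible of order $m$ with leading part $u$, then the $(m-1)$-jet of $F_I$ vanishes, and $F_I[v]$ is a fixed nonzero multiple of $\int_BI_u(v)\,dv_{g_H}$. Finally $\gamma^{-1}\in K\gamma K$ for all $\gamma\in G$, so
\begin{equation}\label{symmetry}
I_u(u')=I_{u'}(u),\qquad u,u'\in U^K.
\end{equation}

\section{Representation theory of the conformal group, and curvature modulo divergences}
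In this section we study $U/\g U$ through its associated graded space. We complexify without further mention.

Let $Y=\{p\in\C^N: p\cdot p=0\}$, and let $Q$ be the corresponding projective quadric. Let $\mathcal S$ be the bundle on $Q$ with fibre $S^2_0(p^\perp/p)$, and put
\[
M=\bigoplus_dH^0(Q,\mathcal S(d)).
\]
By the Borel--Weil theorem, $M_d\simeq V_d$ for $d\geq2$, and $M_d=0$ otherwise. A Weyl tensor $w$ corresponds to the section $w(p,\cdot,p,\cdot)$.

Filter $V$ by degree. Then $\gr V$ is a module over $S(\mathfrak s)=\C[p]$. The maps $\mathfrak s\otimes V_d\to V_{d+1}$ are onto, since otherwise an irreducible summand of $V$ would have a finite-dimensional submodule. Thus both $\gr V$ and $M$ are quotients of $S(\mathfrak s)\otimes V_2$. Each $K$-type of $V_{2+j}$ occurs just once in $S^j\mathfrak s\otimes V_2$, so the two quotients coincide:
\[
\gr V=M.
\]

An element $u\in U$ of degree $d$ therefore has a \emph{symbol} $\sigma(u)$ of degree $d$ in $\MM=M^{\otimes m}$. By \eqref{dictionary}, it is obtained from the terms of $I_u$ with the most derivatives by substituting plane waves
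\begin{equation}\label{wave}
\nabla^lW[h_j]=p_j^{\otimes l}\otimes\beta_j\otimes\beta_j,\qquad\beta_j=p_j\wedge\epsilon_j,\qquad p_j\cdot p_j=p_j\cdot\epsilon_j=\epsilon_j\cdot\epsilon_j=0.
\end{equation}
These values determine the symbol, because the tensors $\epsilon\otimes\epsilon$ span the fibre of $\mathcal S$. The diagonal action of $\mathfrak s$ on $\MM$ is multiplication by the components of $p_1+\dots+p_m$. Let $\mathfrak a$ be the ideal they generate.

For $m\geq3$ put
\[
Z=\{(p_1,\dots,p_m)\in Y^m:\ p_1+\dots+p_m=0\}.
\]
This is the hypersurface $f=(p_2+\dots+p_m)^2=0$ in $Y^{m-1}$, hence a complete intersection. It is smooth on the set $Z^\circ$ where the $p_j$ are nonzero and not all proportional. In $Z$, the proportional locus has codimension $(m-2)(N-2)-1\geq1$, and the loci $p_j=0$ have codimension at least $N-2$. So $Z$ is reduced and $Z^\circ$ is dense. Unless $(m,N)=(3,4)$, Serre's criterion shows that the cone $Z$ is normal, hence irreducible. For $(m,N)=(3,4)$ it has two components, given by the two families of isotropic planes, and a reflection exchanges them.

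\begin{lemma}\label{torsion}
Let $m\geq3$, and let $T\subset\MM/\mathfrak a\MM$ consist of the classes vanishing on $Z^\circ$. Then $T$ is concentrated in degree $2m$. Equivariantly for $\OO(N)$ and permutations of the factors, it is a subquotient of $\Lambda^{2m}\C^N\otimes(\Lambda^2\C^N)^{\otimes m}$.
\end{lemma}
\begin{proof}
Let $\mathcal K_i=\Lambda^i\C^N\otimes\MM(-i)$ be the Koszul complex of the components of $p_1+\dots+p_m$. Near a point with $p_1\neq0$, the first factor $M$ is free over $\C[p_1]/(p_1\cdot p_1)$. Eliminating $p_1$, we see that $\mathcal K$ is locally quasi-isomorphic to a sum of copies of the injective map
\[
f:M^{\otimes(m-1)}\to M^{\otimes(m-1)}.
\]
So the higher homology of $\mathcal K$ is supported at the origin. Moreover $M^{\otimes(m-1)}$ is the module of sections of a vector bundle on $(Y\setminus0)^{m-1}$, whose complement in the normal variety $Y^{m-1}$ has codimension at least two. Since $Z$ is reduced, a local section vanishing on $Z^\circ$ is divisible by $f$. Hence $T$ too is supported at the origin.

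Write $H^i_{\mathfrak m}$ for local cohomology at the origin. We have $T\subset H^0_{\mathfrak m}(H_0(\mathcal K))$, and $H^i_{\mathfrak m}(H_j(\mathcal K))=0$ for $i,j>0$. Comparing the two hypercohomology spectral sequences, we find that $T_d$ is a subquotient of
\begin{equation}\label{subq}
\bigoplus_i\Lambda^i\C^N\otimes H^i_{\mathfrak m}(\MM)_{d-i}.
\end{equation}

Now $H^i_{\mathfrak m}(M)=0$ for $i\leq1$, and $H^i_{\mathfrak m}(M)_d=H^{i-1}(Q,\mathcal S(d))$ for $i\geq2$. Apply Bott's theorem \cite{Bo} to the weight $(d,2,0,\dots,0)$, or to $(d,\pm2)$ if $N=4$. The only higher cohomology groups of $\mathcal S(d)$ are
\[
H^1\ \ (d=0,-1),\qquad H^{N-3}\ \ (d=3-N,\,2-N),\qquad H^{N-2}\ \ (d\leq-N).
\]
The bundle $\mathcal S$ is the middle cohomology of the complex
\[
\C^N\otimes\mathcal O(-1)\to S^2\C^N\otimes\mathcal O\to\C^N\otimes\mathcal O(1),\qquad \zeta\mapsto p\odot\zeta,\quad e\mapsto e(p)-\tfrac12(\tr e)p.
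\]
This gives $H^1(Q,\mathcal S)=\Lambda^2\C^N$ as an $\OO(N)$-module. Thus $H^i_{\mathfrak m}(M)_d=0$ whenever $i+d\geq2$, except that $H^2_{\mathfrak m}(M)_0=\Lambda^2\C^N$. By the K\"unneth formula, \eqref{subq} vanishes for $d>2m$, and for $d=2m$ only $i=2m$ contributes. As $\MM$ starts in degree $2m$, the lemma follows.
\end{proof}

Call an invariant \emph{odd} if it changes sign under reflections. An odd invariant contains the volume form, and at most two indices of a tensor in $V_d$ can be skewed. So
\begin{equation}\label{odd}
U^K\text{ contains no odd elements if }2m<N.
\end{equation}
Two kinds of elements of $(S^mV_2)^K$ will be exceptional. One is the \emph{Lovelock scalar}
\[
\mathcal L_m=\delta^{a_1b_1\cdots a_mb_m}_{c_1d_1\cdots c_md_m}\,W_{a_1b_1}{}^{c_1d_1}\cdots W_{a_mb_m}{}^{c_md_m},\qquad 2m\leq N.
\]
The other occurs for $2m=N$. It is the \emph{Pontryagin scalar} $P(W)/dv$, where $P$ is an $\OO(N)$-invariant polynomial of degree $m$ on $\mathfrak{so}(N)$.

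\begin{proposition}\label{algebra}
Let $m\geq3$, and let $u\in U^K$ have degree $d$.
\begin{itemize}
\item[(1)] If $\sigma(u)$ vanishes on $Z^\circ$ and $d>2m$, then $u$ is congruent modulo $\g U$ to an element of $U^K$ of lower degree.
\item[(2)] If $\sigma(u)$ vanishes on $Z^\circ$ and $d=2m$, then $2m\leq N$, and $u$ is a multiple of $\mathcal L_m$ plus, if $2m=N$, a Pontryagin scalar.
\item[(3)] $S^3V=(S^3V_2)^K+\g\,S^3V$.
\end{itemize}
\end{proposition}
\begin{proof}
(1) By Lemma \ref{torsion}, $\sigma(u)\in\mathfrak a\MM$. Lift such an expression to $\mathfrak s\,V^{\otimes m}$, subtract it from $u$, and average over $K$ and permutations.

(2) On the plane waves \eqref{wave}, the scalar $\mathcal L_m$ is a multiple of the Gram determinant of $p_1,\epsilon_1,\dots,p_m,\epsilon_m$. A Pontryagin scalar is a multiple of $P(\beta_1,\dots,\beta_m)\det(p_1,\epsilon_1,\dots,p_m,\epsilon_m)$. Both vanish on $Z$. Neither vanishes identically if $P\neq0$, since the $\beta_j$ range over an irreducible variety spanning $\mathfrak{so}(N,\C)$.

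By Lemma \ref{torsion}, the space of all $u$ in question is a subquotient of $(\Lambda^{2m}\C^N\otimes S^m\Lambda^2\C^N)^K$. This is zero for $2m>N$. Otherwise its even part is one-dimensional, as every index of the first factor must be contracted with the second. By \eqref{odd}, the odd part matters only for $2m=N$, and then it is the space of polynomials $P$. So the examples exhaust the possibilities.

(3) At a point of $Z^\circ$, the vectors $p_1,p_2,p_3$ span an isotropic plane. Choose a one-parameter subgroup of $\SO(N,\C)$ acting by $t$ on this plane, by $t^{-1}$ on a dual isotropic plane, and trivially on their orthogonal complement. Its weights on $p_j^\perp/p_j$ lie in $\{-1,0,1\}$, so its weights on $\bigotimes_jS^2_0(p_j^\perp/p_j)$ are at most $6$. The value of an invariant section of degree $d$ has weight $d$. Hence $\sigma(u)$ vanishes on $Z^\circ$ if $d>6$, and we apply (1) repeatedly.
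\end{proof}

\section{Convergent curvature integrals}
Fix $m\geq2$. For $u\in U^K$ define
\[
\lambda_u(h_1,\dots,h_m)=\fp_{\varepsilon\to0}\int_{r>\varepsilon}I_u(h_1\cdots h_m)\,dv_{g_H}.
\]
By \eqref{local}, this is a continuous, symmetric, $K$-invariant form on smooth tensors. Call such a form \emph{local} if it is the integral over $S^n$ of a multidifferential expression in $h_1,\dots,h_m$.

Let $a_t\in G$ be translation along a geodesic through the origin, so that $r=2e^{-t}$. For $v\in V^{\otimes m}$, formulas \eqref{dictionary} and \eqref{local} give
\[
\langle\pi(a_t)u',v\rangle=\sum_{j\leq n}\ell_{j,v}(u')\,r^j+O(r^{n+1}),\qquad u'\in U.
\]
Here $\ell_{j,v}(h_1\cdots h_m)$ depends only on finite jets of the $h_i$ at one point of $S^n$. For $u'\in U^K$ the left side is $I_{u'}(v)(a_tK)$. Let $\mathcal C\subset U^K$ be the joint kernel of all the $\ell_{j,v}$.

\begin{lemma}\label{convergent}
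The space $\mathcal C$ has finite codimension in $U^K$, and each of its elements is the leading part of an admissible scalar of order $m$. If $2m>n$, then $\mathcal C=U^K$.
\end{lemma}
\begin{proof}
If $2m>n$, every natural scalar of order $m$ is $O(r^{2m})$, hence admissible. Suppose $2m\leq n$. By \eqref{odd} we need only even contractions.

Let $C$ be a linear combination of contractions of $\nabla^{j_1}R\otimes\dots\otimes\nabla^{j_m}R$ of weight $d=2m+\sum j_i$. For a metric $\gamma$ on $B$, let $\tilde C(\gamma)$ be the value at $s=1$ of $C$ applied to the cone $s^2\gamma-ds^2$. The cone has curvature $s^2W$, and the components of its covariant derivatives with a $\partial_s$ index involve fewer derivatives of $W$. So $\tilde C$ is a natural scalar of order $m$, whose terms with the most derivatives form the same contraction $C$ of the $\nabla^jW$.

For $\gamma=\hat g=r^{-2}(dr^2+g_r)$, substitute $s=rt$ and $\rho=-r^2/2$. The cone becomes $2\rho\,dt^2+2t\,dt\,d\rho+t^2g_r$, which is smooth and nondegenerate up to $\rho=0$. By homogeneity, $\tilde C(\hat g)=O(r^d)$. Therefore $\tilde C$ is admissible if $d>n$, and its leading part then lies in $\mathcal C$.

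By induction on the degree, every $u'\in U^K$ is the leading part of a sum $\sum_d\tilde C_d$, in which each $C_d$ is either zero or has weight $d$ and nonzero symbol. This proves that $\mathcal C$ has finite codimension. It remains to show that $C_d=0$ for all $d\leq n$ when $u'\in\mathcal C$.

Let $\gamma=z^{-2}(dz^2+g)$, with $g$ independent of $z$. Putting $s=zt$ and $y=-tz^2/2$, the cone is $2\,dt\,dy+t^2g$. The null vector $\partial_y$ is parallel and annihilates all covariant derivatives of the curvature, whose components tangent to $g$ are $t^2\nabla^jR(g)$. Hence $\tilde C_d(\gamma)=z^dC_d(g)$.

Now take boundary data equal to $h_j=e^{p_j\cdot x}\epsilon_j\otimes\epsilon_j$ near the endpoint of our geodesic, where $p_j,\epsilon_j\in\C^n$ satisfy the conditions in \eqref{wave}. These are linearized Ricci-flat, so their Fefferman--Graham expansion is independent of $z$. The coefficients of $I_{u'}(h_1\cdots h_m)$ through order $z^n$ are therefore the values of the $C_d$ on these plane waves. They vanish if $u'\in\mathcal C$, because polynomial tensors have arbitrary finite jets at a point. The value of $C_d$ depends only on the Gram matrix of the $2m$ vectors $p_j,\epsilon_j$, and every such matrix is realized in $\C^n$ since $2m\leq n$. So the symbol of $C_d$ vanishes for $d\leq n$.
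\end{proof}

\begin{proposition}\label{locality}
Suppose that $u\in U^K$, and that $F_I[u]=0$ for every admissible $I$ of order $m$. Then $\lambda_u$ is local. If $2m>n$, then $\lambda_u=0$.
\end{proposition}
\begin{proof}
By \eqref{symmetry} and Lemma \ref{convergent}, $\lambda_u$ vanishes on $\mathcal C$. Since $\mathcal C$ has finite codimension, $\lambda_u$ agrees on $U^K$ with a finite linear combination of the $\ell_{j,v}$, which we may take to be zero if $2m>n$. Average this combination over $K$ and permutations. The result is a local form which equals $\lambda_u$ on $U$, and hence on all smooth tensors.
\end{proof}

\section{Non-locality of the curvature integrals}
\begin{proposition}\label{nonlocal}
Let $m\geq2$ and $0\neq u\in U^K$. Suppose that $u$ has degree $2m$, or that $m\geq3$ and $\sigma(u)$ does not vanish identically on $Z^\circ$. Then $\lambda_u\neq0$. Moreover $\lambda_u$ is not local, unless $2m=N$ and $u$ is a Pontryagin scalar.
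\end{proposition}

\begin{proof}
We work in the half-space, with Schwartz boundary data. The coefficients of $I_u$ through order $r^n$ are local in the data, and so vanish to infinite order at the point at infinity. Replacing the cut-off $r>\varepsilon$ by $z>\varepsilon$ therefore changes $\lambda_u$ by a local expression. The new form is translation invariant. In terms of the modes \eqref{mode}, its Fourier kernel on $q_1+\dots+q_m=0$ is
\[
\mathcal A_u(q;e)=\fp\int_0^\infty I_u(H_1\cdots H_m)\big|_{x=0}\;z^{-N}dz.
\]
If $\lambda_u$ is local, the new form is local and translation invariant, so $\mathcal A_u$ is the restriction of a polynomial in $(q,e)$.

\emph{Step 1: $m\geq3$, and $\sigma(u)\not\equiv0$ on $Z^\circ$.} Let $e_j$ be the transverse trace-free part, with respect to $q_j$, of an arbitrary fixed tensor. Continue $\mathcal A_u$ to complex $q$ with $\sum q_j=0$, and put
\[
\mu_j^2=q_j\cdot q_j,\qquad E=\sum_j\mu_j,\qquad p_j=(\ii q_j,-\mu_j)\in Y.
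\]
Then $\sum p_j=(0,-E)$, and $q_j^\perp\subset\C^n$ maps isomorphically onto $p_j^\perp/p_j$. The finite part over $0<z<1$ is holomorphic as long as no $\mu_j$ lies in $(-\infty,0]$. If $u$ has degree $d$, the integrand for $z\to\infty$ is
\begin{equation}\label{asymptotic}
z^\kappa e^{-Ez}\big(c\,\sigma(u)(p;e)+O(z^{-1})\big),\qquad\kappa=d+\tfrac12m(n-1)-N>0.
\end{equation}
This is locally uniform in $q$, and $c$ is a nonzero multiple of $\prod\mu_j^{(n-1)/2}$. So $\mathcal A_u$ is holomorphic where in addition $\operatorname{Re}E>0$.

For $0\leq\theta\leq\pi/2$ consider the path
\[
q_1=(a,b),\quad q_2=(a,-b),\quad q_3=\dots=q_m=\Big(\frac{-2a}{m-2},0\Big).
\]
Here $a=e^{-\ii\theta}$ and $b=(b_1,b_2,0,\dots,0)\in\C^{n-1}$, with
\[
b_1+\ii b_2=\sqrt\theta,\qquad b_1-\ii b_2=2\ii\,\theta^{-1/2}\sin2\theta.
\]
The path starts at a real point. Along it $\mu_1=\mu_2=e^{\ii\theta}$, $\mu_j=2a/(m-2)$ for $j\geq3$, and $E=4\cos\theta$. At the endpoint $E=0$ and $b\neq0$. So the $p_j$ are not all proportional there, which means that $dE\neq0$. Near the endpoint, $\{E=0\}$ is thus an open subset of $Z^\circ$, and $\{\operatorname{Re}E>0\}$ is connected.

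If $\lambda_u$ is local, then $\mathcal A_u$ stays bounded near the endpoint, by analytic continuation. On the other hand, approach a nearby point of $\{E=0\}$ through positive values of $E$. By \eqref{asymptotic},
\[
E^{\kappa+1}\mathcal A_u\to\Gamma(\kappa+1)\,c\,\sigma(u)(p;e).
\]
Hence $\sigma(u)$ vanishes on an open subset of $Z^\circ$, and by irreducibility on all of it. For $(m,N)=(3,4)$ we use the mirror image of the path as well. This contradiction shows that $\lambda_u$ is not local.

\emph{Step 2: $m\geq3$, $2m\leq N$, and $u=\mathcal L_m$.} The variation of $W$ along a linearized solution $H$ is
\[
W_{ab}{}^{cd}=-2\nabla_{[a}\nabla^{[c}H_{b]}{}^{d]}+2\delta_{[a}^{[c}H_{b]}{}^{d]}.
\]
Insert this in the first factor, and use the second Bianchi identity for the others. We get
\begin{equation}\label{lovelock}
I_u=\text{divergence}+2(N-2m+1)\,\delta^{a\,a_2b_2\cdots a_mb_m}_{c\,c_2d_2\cdots c_md_m}(H_1)_a{}^c(W_2)_{a_2b_2}{}^{c_2d_2}\cdots(W_m)_{a_mb_m}{}^{c_md_m}.
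\end{equation}
The divergence contributes to the integral over $z>1$ only a boundary term at $z=1$, which is holomorphic near the endpoint of the path. The other term satisfies \eqref{asymptotic} with $d=2m-2$. For $e_j=\epsilon_j\otimes\epsilon_j$, its coefficient on $Z^\circ$ is a nonzero multiple of the Gram determinant
\[
\Delta=\operatorname{Gram}(\epsilon_1,\dots,\epsilon_m,p_2,\dots,p_m).
\]
By the argument of Step 1, it suffices to find a point where $\Delta\neq0$. Prescribe
\[
p_j\cdot p_l=0,\qquad\epsilon_j\cdot\epsilon_l=1-\delta_{jl},\qquad\epsilon_j\cdot p_l=\delta_{l,j+1}-\delta_{l,j+2},
\]
with indices modulo $m$. This is compatible with \eqref{wave} and with $\sum p_l=0$. The matrix $(\epsilon_j\cdot p_l)_{l\geq2}$ has rank $m-1$. Its left kernel is spanned by $(1,\dots,1)$, on which the form $(\epsilon_j\cdot\epsilon_l)$ takes the value $m(m-1)\neq0$. So the Gram matrix is nondegenerate, and it is realized in $\C^{2m-1}\subset\C^N$. Hence $\lambda_u$ is not local.

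\emph{Step 3: $m=2$, and $u=|W|^2$.} Take the modes $(q,e)$ and $(-q,e)$, and put $t=\mu z$. Computing the Weyl tensor in the conformally related metric $z^2(g_H+H)$ gives, up to a nonzero constant,
\[
I_u=|e|^2\big(t^4(\psi''^2+2\psi'^2+\psi^2)-(n-1)t^2\psi'^2\big).
\]
By the equation for $\psi$, this is $|e|^2t^{n+1}\Phi'(t)$, where
\[
\Phi=2t^{3-n}\psi\psi'+(n-2)t^{2-n}\psi'^2-(n-2)t^{1-n}\psi\psi'-t^{2-n}\psi^2.
\]
So $\mathcal A_u=n(n-2)c_n|e|^2\mu^n$ for odd $n$. For even $n$ it is $n(n-2)c_n|e|^2\mu^n\log\mu$ plus a polynomial. Neither is a polynomial in $q$, so $\lambda_u$ is not local.

\emph{Step 4: $2m=N$, and $u$ is the Pontryagin scalar of $P\neq0$.} Pontryagin forms are conformally invariant and depend only on the Weyl tensor, and $r^2g_+$ has totally geodesic boundary. So $\int_BP(W)$ is, up to constants, the Chern--Simons invariant of $g$ associated with $P$, see \cite{CS}. Its $m$-th variation is local. On $\R^n$ it is a nonzero multiple of $\int P(\Gamma_1,d\Gamma_2,\dots,d\Gamma_m)$, where $\Gamma_j$ is the linearized connection form of $h_j$. For $h_j=e^{\ii q_j\cdot x}\epsilon_j\otimes\epsilon_j$, with arbitrary real $\epsilon_j$, its kernel is a nonzero multiple of
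\[
P(q_1\wedge\epsilon_1,\dots,q_m\wedge\epsilon_m)\,\det(\epsilon_1,q_2,\epsilon_2,\dots,q_m,\epsilon_m).
\]
Now $P$ is a polynomial in $\tr A^2,\dots,\tr A^m$, and these are algebraically independent on $\mathfrak{so}(2m-1)$. So the first factor is nonzero for $m$ generic planes in $\R^n=\R^{2m-1}$. Such planes span $\R^n$ and admit a relation $\sum q_j=0$, with $q_j\neq0$ in the $j$-th plane. Completing each $q_j$ to a basis of its plane makes the second factor nonzero too. Hence $\lambda_u\neq0$.

These steps cover all cases. Indeed, outside Step 1, $u$ is a multiple of $\mathcal L_m$ plus a Pontryagin scalar. This is Proposition \ref{algebra}(2) for $m\geq3$, and it is elementary for $m=2$, where $\mathcal L_2$ is a multiple of $|W|^2$. The Pontryagin term contributes a local form by Step 4.
\end{proof}

\begin{corollary}\label{separation}
Let $m\geq2$.
\begin{itemize}
\item[(1)] If $u$ is as in Proposition \ref{nonlocal}, then $F_I[u]\neq0$ for some admissible $I$ of order $m$.
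\item[(2)] If $u\in U$, and $F_I[u]=0$ for all admissible $I$ of order $m$, then $u\in\g U$.
\end{itemize}
\end{corollary}
\begin{proof}
Part (1) follows from Propositions \ref{locality} and \ref{nonlocal}; in the Pontryagin case $2m>n$. For (2), suppose $u\notin\g U$, and choose a representative of its class in $U^K$ of least degree. By Lemma \ref{basic}(2) and Proposition \ref{algebra}(1), this representative is as in Proposition \ref{nonlocal}. That contradicts (1), since the $F_I$ vanish on $\g U$.
\end{proof}

\section{The universal Taylor expansion}
We can now prove the main results.

\begin{theorem}[Rigidity to third order]\label{three}
Let $n\geq3$. Assign to a conformal functional $F$ the Taylor polynomial of degree three of $w\mapsto F(g_0+k_w)$. This induces an isomorphism from the space of $3$-jets of conformal functionals at $g_0$ onto the space of $\SO(n+1)$-invariant polynomials of degree at most three on algebraic Weyl tensors. Apart from $F(g_0)$, the numbers of free constants are
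\[
\begin{array}{c|ccc}
 & n=3 & n=4 & n\geq5\\ \hline
\text{second order} & 2&1&1\\
\text{third order} & 2&1&2
\end{array}
\]
Every such $3$-jet is that of $F(g_0)+F_I$ for an admissible $I$.
\end{theorem}
\begin{proof}
Suppose the polynomial vanishes, and let $1\leq m\leq3$. If the $(m-1)$-jet of $F$ vanishes, then $D^mF_{g_0}$ descends to $U/\g U$. This space is spanned by $(S^mV_2)^K$, by Lemma \ref{basic}(2) and Proposition \ref{algebra}(3). So $D^mF_{g_0}$ vanishes on polynomial tensors, and by density on all smooth tensors. This proves injectivity. By Corollary \ref{separation}(1), the $F_I$ of order $m$ restrict to all linear forms on $(S^mV_2)^K$. Using $m=2$ and then $m=3$ gives surjectivity and the last assertion.

It remains to count invariants. For $N=4$ they are $\tr(w^\pm)^2$ and $\tr(w^\pm)^3$, where $w^\pm$ are the self-dual and anti-self-dual parts. For $N\geq5$ there is one even quadratic invariant. The number of even cubic invariants is one for $N=5$ and two for $N\geq6$ \cite{FKWC}. By \eqref{odd} and the parity of the number of indices, an odd invariant could occur only for $N=6$, in degree three. Each factor would then give two indices to the volume form. By the Bianchi identity the invariant would be a Pontryagin scalar of odd degree, hence zero.
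\end{proof}

\begin{theorem}[Universality to all orders]\label{all}
Let $n\geq3$, and let $F$ be a conformal functional on $S^n$. For every $m$ and every finite-dimensional space $\E_0$ of polynomial symmetric two-tensors, there is an admissible natural scalar $I$ such that
\[
F(g_0+k)=F(g_0)+\int_BI(g_+)\,dv_{g_+}+O(|k|^{m+1}),\qquad k\in\E_0,
\]
where $g_+$ is the Poincar\'e--Einstein filling of $g_0+k$. More generally, every linear form on $S^{\leq m}\E$ which vanishes on $\mathcal N_m$ agrees on $S^{\leq m}\E_0$ with the jet of a constant plus some $F_I$.
\end{theorem}
\begin{proof}
We claim that the constants and the $F_I$ separate the points of $S^{\leq m}\E/\mathcal N_m$. Suppose they all annihilate $s\in S^{\leq l}\E$, where $1\leq l\leq m$. Let $u\in S^lV$ be the image of its part of order $l$. If $l\geq2$, then $F_I[u]=F_I[s]=0$ for all admissible $I$ of order $l$, so $u\in\g\,S^lV$ by Corollary \ref{separation}(2). If $l=1$, the same holds by Lemma \ref{basic}(2). By Lemma \ref{basic}(1), we may replace $s$ modulo $\mathcal N_m$ by an element of $S^{\leq l-1}\E$. Descending induction reduces to $l=0$, where the constants detect $s$. This proves the claim.

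The image of $S^{\leq m}\E_0$ in $S^{\leq m}\E/\mathcal N_m$ is finite-dimensional. A separating vector space of linear forms restricts onto its whole dual, which proves the second assertion. The first follows, because $F$ vanishes on $\mathcal N_m$.
\end{proof}

\begin{theorem}[Three is optimal]\label{four}
Let $n\geq3$ and $m\geq4$. The $m$-th variations of the conformal functionals with vanishing $(m-1)$-jet at $g_0$ form an infinite-dimensional space. In particular, no finite-dimensional family of metrics determines the $4$-jet.
\end{theorem}
\begin{proof}
Let $u_0=|W|^m$ for even $m$, and $u_0=|W|^{m-3}\tr W^3$ for odd $m$. This is an even invariant. It does not vanish identically on the Weyl tensors of $\R^4\subset\R^N$, whereas $\mathcal L_m$ does. By Proposition \ref{algebra}(2), $\sigma(u_0)\not\equiv0$ on $Z^\circ$.

The function $\tau=\sum_{j<l}(p_j\cdot p_l)^2$ is not identically zero on $Z$. Indeed, for $m\geq4$ the set $Z^\circ$ has points consisting of real null vectors in Lorentzian signature, and there $\tau>0$. Choose $u_l\in U^K$ with symbol $\tau^l\sigma(u_0)$. Since $Z$ is irreducible, Corollary \ref{separation}(1) applies to every nontrivial linear combination of the $u_l$. So the $F_I$ of order $m$ separate an infinite-dimensional space.
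\end{proof}

\begin{remark}
\begin{itemize}
\item[]
\item[(1)] The second order part of Theorem \ref{three} is the theorem of \cite{MO}, whose description of $V$ we have used. The analytic assumption there concerns derivatives along lines and the existence of a Hessian operator, while we assume Fr\'echet differentiability.
\item[(2)] For $m\leq3$, one scalar $I$ works in all smooth directions at once. For $m\geq4$ the scalar in Theorem \ref{all} is allowed to depend on $\E_0$. We do not know whether that theorem remains true for finite-dimensional spaces of arbitrary smooth tensors.
\end{itemize}
\end{remark}

\section{Explicit form of the third variation, and the exceptional dimensions}
Let $J$ be an invariant polynomial on Weyl tensors without constant term, and expand $\int_{r>\varepsilon}J(W)\,dv_{g_+}$ as $\varepsilon\to0$. For odd $n$ the finite part is a conformal invariant \cite{Al}. For even $n$, let $L_J(g)$ be the coefficient of $\log(1/\varepsilon)$. It does not depend on the defining function, so it is conformally invariant. By \eqref{error}, it is the integral over $S^n$ of a local Riemannian invariant of $g$. We also put $\mathcal Q(g)=\int Q_g\,dv_g-\int Q_{g_0}\,dv_{g_0}$.

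\begin{theorem}\label{explicit}
Let $F$ be a conformal functional on $S^n$. Then $F-F(g_0)$ has the same $3$-jet at $g_0$ as exactly one functional of the form
\[
\begin{cases}
\fp\int_B(J_2+J_3)(W)\,dv_{g_+},& n\text{ odd},\\[2pt]
c\,\mathcal Q+\int_BJ_3(W)\,dv_{g_+},& n=4,\\[2pt]
c\,\mathcal Q+L_{J_3},& n\geq6\text{ even}.
\end{cases}
\]
Here $c\in\R$, and $J_l$ is an $\SO(n+1)$-invariant polynomial on Weyl tensors, homogeneous of degree $l$. In particular, for even $n\geq6$ every conformal functional agrees to third order with the integral of a local Riemannian invariant, up to a constant.
\end{theorem}
\begin{proof}
The number of parameters is the one in Theorem \ref{three}. So it suffices to show that each term has a nonzero leading variation when its parameter is nonzero. For $\mathcal Q$ this is proved in \cite{MO}. For the integrals over $B$ it is Proposition \ref{nonlocal}.

Let $n\geq6$ be even, and suppose that $L_J$ has vanishing third variation, with $J$ cubic. In the half-space, the kernel of this variation is the coefficient of $z^n$ in $J(W_1,W_2,W_3)$. It is polynomial in $(q,e)$, and can be evaluated on formal solutions with complex $q_j$. Take $e_j=\epsilon_j\otimes\epsilon_j$ null and transverse, $\mu_2=\mu_3=0$, and $\mu_1=\mu$. Put $\beta_j=q_j\wedge\epsilon_j$. Up to constants, $W_j=z^2\beta_j\otimes\beta_j$ for $j=2,3$, so only the tangential part of $W_1$ contributes. This part is $z^2\psi(\mu z)\beta_1\otimes\beta_1$, plus $z\partial_z\psi(\mu z)$ times a tensor linear in $e_1$. The coefficient of $z^n$ is thus a nonzero multiple of
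\[
a_{n-6}\,\mu^{n-6}J(\beta_1^2,\beta_2^2,\beta_3^2)+O(\mu^{n-4}).
\]
Divide by $\mu^{n-6}$ and let $\mu\to0$. We find that $\sigma(J)$ vanishes at the points of $Z^\circ$ with all $p_j,\epsilon_j$ in $\C^n$. At a generic point of $Z^\circ$, the five vectors $\epsilon_1,\epsilon_2,\epsilon_3,p_2,p_3$ have Gram determinant $\Delta\neq0$, by Step 2 above. So they can be rotated into $\C^n$. Hence $\sigma(J)$ vanishes on $Z^\circ$, and $J$ is a multiple of $\mathcal L_3$ by Proposition \ref{algebra}(2).

For $J=\mathcal L_3$ we use \eqref{lovelock}. The divergence does not contribute to the coefficient of $z^n$, since no logarithm occurs at that order. The other term gives a nonzero multiple of $a_{n-4}\mu^{n-4}\Delta$, which is not identically zero. Therefore $J=0$.
\end{proof}

In dimension three the integrals converge, and the constants have a simple meaning.

\begin{corollary}
Every conformal functional on $S^3$ satisfies, for unique constants $a_\pm,b_\pm$ and all smooth $k$,
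\[
F(g_0+tk)=F(g_0)+\sum_\pm\int_B\big(a_\pm|W^\pm|^2+b_\pm\tr(W^\pm)^3\big)\,dv_{g_+}+O(t^4).
\]
The constants are determined by the second and third derivatives of $F$ along the left- and right-invariant Berger metrics. If $F$ is invariant under a reflection, one Berger family suffices.
\end{corollary}
\begin{proof}
The formula is Theorem \ref{explicit}. The two summands of $V_2$ are the trace-free left-invariant and right-invariant tensors on $S^3=\mathrm{SU}(2)$, and a reflection exchanges them. On each summand the invariants are $\tr k^2$ and $\tr k^3$. Both are nonzero on the Berger direction $\operatorname{diag}(2,-1,-1)$. Now apply Theorem \ref{three}.
\end{proof}

For example, the logarithms of the determinants of the conformal Laplacian and of the squared Dirac operator on $S^3$, together with the renormalized volume, are three reflection-invariant conformal functionals. Some nontrivial linear combination of them is therefore constant to third order at $g_0$, in every direction. Such a combination can be found from the Berger spheres alone.

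\end{document}
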